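\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\CC}{\operatorname{C}}
\newcommand{\MM}{\operatorname{M}}
\newcommand{\BB}{\operatorname{B}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Moufang loops with nonnormal commutative center]{Direct constructions of Moufang loops with nonnormal commutative center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grishkov and Zavarnitsine found two infinite series of Moufang loops of exponent $3$ with nonnormal commutative center, beginning at orders $3^8$ and $3^{11}$. We give a short elementary proof of their result. Each series comes from a one-line multiplication formula for which the Moufang identity is verified by hand, without groups with triality.

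{\sc Keywords:} Moufang loop, commutative center, normal subloop, triplication

{\sc MSC2020:} 20N05
\end{abstract}

\maketitle

\section{Introduction}

A loop is called {\em Moufang} when it satisfies
\begin{equation}\label{mi}
(xy)(zx)=(x(yz))x.
\end{equation}
We need only two classical facts about such loops \cite[Ch.~VII, \S\S3--4]{survey}: any two elements generate a group, and
\begin{equation}\label{lr}
(xyx)z=x(y(xz)),\qquad z(xyx)=((zx)y)x.
\end{equation}
The commutator $[x,y]$ is defined by $xy=(yx)[x,y]$.

The elements that commute with every element of a Moufang loop $L$ form a subloop $\CC(L)$, the {\em commutative center} or {\em commutant} \cite[Theorem IV.3.10]{pf}. Rajah asked in 2003 whether this subloop is always normal. A positive answer was claimed in \cite{gag}, but Grishkov and Zavarnitsine \cite{gz} produced counterexamples. Cs\"org\H{o} \cite{cs} later characterized the loops for which $\CC(L)$ is normal in terms of the multiplication group. The following theorem is the result of \cite{gz}, with the loops on $F^8$ added.

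\begin{theorem}\leavevmode
\begin{enumerate}
\item[$(i)$] For every field $F$ of characteristic $3$, there are polynomial multiplications on $F^8$ and on $F^{11}$ that define Moufang loops of exponent $3$ with nonnormal commutative center. The loop on $F^{11}$ satisfies $[[x,y],z]=1$.
\item[$(ii)$] For every Moufang loop $M$ of exponent $3$, the triplication $\MM(M,3)$, defined on $M\times\ZZ_3$ by \eqref{trip} below, is a Moufang loop of exponent $3$. Its commutative center is not normal if the identity $[[x,y],z]=1$ fails in $M$.
\end{enumerate}
\end{theorem}

The main work is to show that these loops are Moufang. In \cite{gz}, the loop on $F^{11}$ is given by explicit polynomials, one of which has $24$ terms, and the verification of \eqref{mi} is omitted as heavily technical. The triplication is constructed there by realizing $M$ in a group with triality \cite{dor} and enlarging that group by a lemma from \cite{syl}.

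Here \eqref{mi} is checked directly. For $(i)$ this is one short expansion (Section~\ref{alg}), and for $(ii)$ it reduces to \eqref{mi} and \eqref{lr} in $M$ (Section~\ref{tri}). Section~\ref{coord}, which is not needed for the Theorem, shows that our loop on $F^{11}$ is the loop of \cite{gz} in other coordinates.

The triplication and the test for nonnormality in Lemma~\ref{test} are due to \cite{gz}. Letting a difference $i-j$ in characteristic $3$ control a product is an old device from the constructions of commutative Moufang loops by Zassenhaus and Bruck; see \cite{br46}, \cite[Ch.~VIII]{survey}, and \cite{ben} for the use of anticommutative rings. The case $\lambda=0$ of \eqref{mult} is a construction of this kind, and, as we recall it, \cite{br46} contains a commutative analog of \eqref{trip}. Lemma~\ref{tau}$(ii)$ is an instance of the isotopy invariance of Bruck's core \cite[Ch.~VII, \S5]{survey}.

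\section{Motivation}

We multiply pairs $(x,i)$ and $(y,j)$ by adding $i$ and $j$, and combining $x$ with $y$ in a way that depends on $i-j$. An element $a$ with trivial first coordinate merely shifts second coordinates, so it commutes with everything. But the shift changes the rule used in the next multiplication, so $a$ need not associate. The following lemma turns this into nonnormality.

\begin{lemma}\label{test}
Suppose that $(av)w=c(vw)$ in a Moufang loop $L$, where $a\in\CC(L)$ and $c\notin\CC(L)$. Then $\CC(L)$ is not normal.
\end{lemma}

\begin{proof}
A normal subloop is the kernel of a homomorphism $\varphi$. If $\varphi(a)=1$, then $\varphi(vw)=\varphi(c)\varphi(vw)$, and so $\varphi(c)=1$.
\end{proof}

\section{Algebraic loops}\label{alg}

Let $K$ be a commutative unital ring in which $3=0$. Using the cross and dot products on $K^3$, we make $A=K^3\times K^3\times K$ into an algebra:
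$$
(X,R,r)(Y,R',r')=(0,\ X\times Y,\ R\cdot Y-R'\cdot X).
$$
Clearly $xx=0$, $xy=-yx$ and $(xy)(zt)=0$ in $A$. If $x,y,z$ have first components $X,Y,Z$, then $x(yz)=(0,0,-\det(X,Y,Z))$. Hence
\begin{equation}\label{alt}
x(xy)=0,\qquad y(zx)=x(yz)=-(xy)z.
\end{equation}
For $\lambda\in K$, let $L(K,\lambda)$ be the set $A\times K$ with the multiplication
\begin{equation}\label{mult}
(x,i)\circ(y,j)=\bigl(x+y+(\lambda+i-j)xy,\ i+j\bigr).
\end{equation}

\begin{lemma}\label{mouf}
$L(K,\lambda)$ is a Moufang loop of exponent $3$.
\end{lemma}

\begin{proof}
The zero vector is an identity element. Left and right division are uniquely possible, because $y\mapsto y+\alpha xy$ has the inverse $y\mapsto y-\alpha xy$ for all $\alpha\in K$ and $x\in A$. Also $u\circ u=2u$ and $(2u)\circ u=0$ for every $u$.

Let $u=(x,i)$, $v=(y,j)$, $w=(z,k)$, and put
$$
\mu=\lambda+j-k,\qquad \sigma=i+j+k,\qquad t=y+z+\mu yz,
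$$
so that $v\circ w=(t,j+k)$. Both $(u\circ(v\circ w))\circ u$ and $(u\circ v)\circ(w\circ u)$ have second coordinate $i+\sigma$. The first coordinate of the former is
$$
2x+t+(\lambda+i-j-k)xt+(\lambda+j+k)tx=2x+t+\sigma xt.
$$
Since $3=0$, the first coordinates of $u\circ v$ and $w\circ u$ are
$$
p=x+y+(\mu+\sigma)xy,\qquad q=z+x+(\mu-\sigma)zx.
$$
By \eqref{alt}, $pq=xz+yz-xy+\sigma x(yz)$. So the first coordinate of $(u\circ v)\circ(w\circ u)$ is
$$
p+q+\mu pq=2x+y+z+\mu yz+\sigma\bigl(xy+xz+\mu x(yz)\bigr)=2x+t+\sigma xt.\qedhere
$$
\end{proof}

Let $e_1,e_2,e_3$ be the standard basis of $K^3$. Take $y=(e_1,0,0)$ and $z=(e_2,0,0)$, so that $yz=(0,e_3,0)$, and set
$$
a=(0,1),\qquad v=(y,0),\qquad w=(z,0),\qquad c=(yz,1).
$$
Then \eqref{mult} and \eqref{alt} give
\begin{equation}\label{wit}
(a\circ v)\circ w=\bigl(y+z+(\lambda+1)yz,\ 1\bigr)=c\circ(v\circ w).
\end{equation}
From now on, $F$ is a field of characteristic $3$.

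\begin{proposition}\label{eight}
The $8$-dimensional loop $L(F,1)$ has nonnormal commutative center.
\end{proposition}

\begin{proof}
By \eqref{mult}, two elements $(x,i)$ and $(x',j)$ commute if and only if $2xx'=0$. Thus $a$ lies in the commutative center. The element $c$ does not, since $(0,e_3,0)(e_3,0,0)=(0,0,1)$. Apply Lemma~\ref{test} to \eqref{wit}.
\end{proof}

For $F=\mathbb{F}_3$, this already answers Rajah's question with a loop of order $3^8$.

To obtain the identity $[[x,y],z]=1$ as well, we take $\lambda$ with square zero. Let $K=F[\varepsilon]/(\varepsilon^2)$. In $L(K,\varepsilon)$, the elements
$$
\bigl((X,\ Q+\varepsilon P,\ s_0+\varepsilon s),\ i\bigr),\qquad X,P,Q\in F^3,\quad i,s_0,s\in F,
$$
form a multiplicatively closed set. The coordinate $s_0$ has no influence on the other coordinates of a product, so we may drop it. This maps the set homomorphically onto $L=F^{11}$ with the multiplication
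\begin{multline}\label{eleven}
(i,X,P,Q,s)\circ(j,Y,P',Q',s')\\
=\bigl(i+j,\ \ X+Y,\ \ P+P'+X\times Y,\ \ Q+Q'+(i-j)X\times Y,\\
s+s'+Q\cdot Y-Q'\cdot X+(i-j)(P\cdot Y-P'\cdot X)\bigr).
\end{multline}

\begin{proposition}\label{elev}
$L$ is a Moufang loop of exponent $3$ that satisfies $[[x,y],z]=1$, and $\CC(L)$ is not normal.
\end{proposition}

\begin{proof}
Division in \eqref{eleven} can be carried out uniquely, one coordinate after another, so $L$ is a loop. It inherits \eqref{mi} and exponent $3$ from Lemma~\ref{mouf}. If $u,u'$ are the two factors in \eqref{eleven}, then $u\circ u'$ and $u'\circ u$ differ, as vectors, by
$$
d=\bigl(0,\ 0,\ 2X\times Y,\ 0,\ 2(Q\cdot Y-Q'\cdot X)\bigr).
$$
Hence $\CC(L)$ consists exactly of the elements with $X=Q=0$. In particular, $d\in\CC(L)$. Since $(X\times Y)\cdot(X+Y)=0$, we have $u\circ u'=(u'\circ u)\circ d$, so every commutator lies in $\CC(L)$.

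Finally, \eqref{wit} passes to $L$, where $a$ becomes $(1,0,0,0,0)\in\CC(L)$ and $c$ becomes $(1,0,0,e_3,0)\notin\CC(L)$. Lemma~\ref{test} applies.
\end{proof}

This proves part $(i)$ of the Theorem. For $F=\mathbb{F}_3$, the loop $L$ has order $3^{11}$.

\section{Triplication}\label{tri}

Let $M$ be a Moufang loop of exponent $3$; exponents and indices are read in $\ZZ_3$. Put $x*_dy=x^{1-d}yx^d$, that is,
$$
x*_0y=xy,\qquad x*_1y=yx,\qquad x*_2y=x^{-1}yx^{-1}.
$$
The relation $(x^{-1}y)^3=1$ gives $x^{-1}yx^{-1}=y^{-1}xy^{-1}$. Therefore
\begin{equation}\label{swap}
x*_dy=y*_{1-d}x\qquad\text{for all }d.
\end{equation}
The {\em triplication} $\MM(M,3)$ is the set $M\times\ZZ_3$ with the multiplication
\begin{equation}\label{trip}
(x,i)(y,j)=(x*_{j-i}y,\ i+j).
\end{equation}
If $(x,i)$ is written as $\rho^ix\rho^i$, this is exactly Table~1 of \cite{gz}.

For a fixed $m\in M$, define permutations $\tau_p$ of $M$ by $\tau_p(x)=m*_px=m^{1-p}xm^p$.

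\begin{lemma}\label{tau}
For all $x,y\in M$ and $p\in\ZZ_3$,
\begin{enumerate}
\item[$(i)$] $\tau_p(x)\,\tau_{p+1}(y)=m^{1-p}(xy)m^{1+p}$;
\item[$(ii)$] $\tau_p(x)\,\tau_p(y)^{-1}\tau_p(x)=\tau_p(xy^{-1}x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ For $p=0,1,2$, the assertion reads
\begin{gather*}
(mx)(ym)=m(xy)m,\\
(xm)(m^{-1}ym^{-1})=(xy)m^{-1},\qquad (m^{-1}xm^{-1})(my)=m^{-1}(xy).
\end{gather*}
These are instances of \eqref{mi} and \eqref{lr}.

$(ii)$ Let $L_x$ be left multiplication by $x$, and let $\gamma(t)=m^{1-p}tm^{1+p}$. By $(i)$, we have $L_{\tau_p(x)}=\gamma L_x\tau_{p+1}^{-1}$. By \eqref{lr}, we have $L_{xy^{-1}x}=L_xL_y^{-1}L_x$. Hence left multiplication by either side of $(ii)$ equals $\gamma L_xL_y^{-1}L_x\tau_{p+1}^{-1}$.
\end{proof}

\begin{lemma}\label{trm}
$\MM(M,3)$ is a Moufang loop of exponent $3$.
\end{lemma}

\begin{proof}
The product $x*_dy$ is bijective in $y$, and also in $x$ by \eqref{swap}. So we have a loop, with identity $(1,0)$. The powers of $(x,i)$ are $(x^n,ni)$, so the exponent is $3$.

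Let $u=(m,i)$, $v=(x,j)$, $w=(y,k)$, and put $p=j-i$, $d=k-j$. Then $d-p=i+j+k$. The second coordinates of $(uv)(wu)$ and $(u(vw))u$ agree. By \eqref{trip} and \eqref{swap}, their first coordinates are
$$
\tau_p(x)*_d\tau_{p+d+1}(y)
$$
and
$$
\tau_{1+j+k}\bigl(\tau_{j+k-i}(x*_dy)\bigr)=m^{1+d-p}(x*_dy)m^{1-d+p}.
$$
For $d=0$, these are equal by Lemma~\ref{tau}$(i)$. For $d=1$, they are equal by the same statement with $(p+2,y,x)$ in place of $(p,x,y)$. For $d=2$, they are the inverses of the two sides of Lemma~\ref{tau}$(ii)$.
\end{proof}

\begin{proposition}\label{main}
If the identity $[[x,y],z]=1$ fails in $M$, then $\MM(M,3)$ has nonnormal commutative center.
\end{proposition}

\begin{proof}
Choose $x,y,z\in M$ such that $[y,x]$ does not commute with $z$, and set
$$
a=(1,2),\qquad v=(x,0),\qquad w=(y,0),\qquad c=([y,x],2).
$$
Multiplication by $a$ on either side just adds $2$ to the second coordinate, so $a$ lies in the commutative center. The element $c$ does not commute with $(z,2)$. Since
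$$
(av)w=(yx,2)=\bigl((xy)[y,x],2\bigr)=c(vw),
$$
Lemma~\ref{test} applies.
\end{proof}

This proves part $(ii)$ of the Theorem. The free $r$-generator Burnside group $\BB(3,r)$ of exponent $3$ has class $3$ when $r\geqslant3$, and $|\BB(3,3)|=3^7$ \cite[\S18.2]{hall}. This gives the following.

\begin{corollary}
The loops $\MM(\BB(3,r),3)$, $r\geqslant3$, have nonnormal commutative center. The first of them has order $3^8$.
\end{corollary}

\section{Change of coordinates}\label{coord}

It remains to compare \eqref{eleven} with the loop of \cite[\S3]{gz}. For $x\in F^{11}$, put
$$
i=x_1,\qquad X=(x_2,x_3,x_4),\qquad U=(x_7,-x_6,x_5),\qquad W=(x_{10},-x_9,x_8),
$$
and define $j,Y,U',W'$ likewise for $y$. The product in \cite{gz} is $x+y+f$, where $f_1=\dots=f_4=0$,
$$
f_k=-x_qy_p,\qquad f_{k+3}=i(x_qy_p-y_py_q)+j(x_py_q-x_px_q)
$$
for $(k,p,q)=(5,2,3),(6,2,4),(7,3,4)$, and
\begin{align*}
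f_{11}={}&W\cdot Y-(U-U')\cdot(iY-jX)\\
&+i(x_2y_3y_4+x_3y_2y_4+x_4y_2y_3-x_2x_4y_3)\\
&+j(x_2x_3y_4+x_2x_4y_3+x_3x_4y_2-x_2y_3y_4-x_4y_2y_3).
\end{align*}
Let $n(X)=(x_3x_4,-x_2x_4,x_2x_3)$ and $N(X)=x_2x_3x_4$, and set
$$
P=n(X)-U,\qquad Q=W+i\,n(X),\qquad s=iN(X)-x_{11}-(Q+iP)\cdot X.
$$

\begin{proposition}
The map $x\mapsto(i,X,P,Q,s)$ is an isomorphism from the loop of \cite[\S3]{gz} onto the loop \eqref{eleven}.
\end{proposition}

\begin{proof}
The substitution is triangular, hence bijective. For a function $g$ on $F^{11}$, write $\Delta g=g(x+y+f)-g(x)-g(y)$. We have
$$
\Delta(x_px_q-x_k)=x_py_q-x_qy_p,\qquad
\Delta(x_{k+3}+x_1x_px_q)=(i-j)(x_py_q-x_qy_p),
$$
which means that $\Delta P=X\times Y$ and $\Delta Q=(i-j)X\times Y$.

Substitute $U=n(X)-P$, $U'=n(Y)-P'$ and $W=Q-i\,n(X)$ into $f_{11}$. The terms free of $P,P',Q$ add up to $(i+j)N(X+Y)-iN(X)-jN(Y)=\Delta(iN)$. Thus
$$
\Delta(x_{11}-iN)=Q\cdot Y+(P-P')\cdot(iY-jX).
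$$
Since $X\times Y$ is orthogonal to $X+Y$, we also have
\begin{align*}
\Delta\bigl((Q+iP)\cdot X\bigr)={}&Q\cdot Y+Q'\cdot X+i(P\cdot Y+P'\cdot X+P'\cdot Y)\\
&+j(P\cdot X+P\cdot Y+P'\cdot X).
\end{align*}
Adding the last two equalities and changing the sign gives
$$
\Delta s=Q\cdot Y-Q'\cdot X+(i-j)(P\cdot Y-P'\cdot X),
$$
in agreement with \eqref{eleven}.
\end{proof}

\end{document}
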